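\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{The volume of parking function polytopes with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanada, Lentfer, and Vindas-Mel\'endez found a closed formula for the volume of the convex hull of the $\bx$-parking functions when $\bx=(a,b,\dots,b)$. We treat arbitrary $\bx$. We express the volume and the Ehrhart polynomial as explicit determinants of order $\binom n2+1$. We then show that the volume equals a product of $n$ factors up to a multiplicative error $\exp((C_*+o(1))n^{1/5})$, uniformly in $\bx$, and we find the optimal constant $C_*=4.59\ldots$. When the partial sums of $\bx$ follow any integrable profile, we determine the logarithm of the volume up to $o(n^{1/5})$. The constants involve the first real pole of the tritronqu\'ee solution of the first Painlev\'e equation.
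\end{abstract}

\maketitle

\section{Introduction}

Fix integers $x_1\ge1$ and $x_2,\dots,x_n\ge0$, and put $\bx=(x_1,\dots,x_n)$. A list of $n$ positive integers is an \emph{$\bx$-parking function} if, for each $i$, its $i$-th smallest entry is at most $x_1+\dots+x_i$. We write $\X_n(\bx)$ for the convex hull of these lists. We exclude $\bx=(1,0,\dots,0)$, for which it is a point. Stanley \cite{Sta} asked for the volume when $\bx=(1,\dots,1)$, and answers were given by Amanbayeva and Wang \cite{AW} and by Stong \cite{Sto}. Hanada, Lentfer, and Vindas-Mel\'endez \cite[Theorem 1.1]{HLV} proved that
\begin{equation}\label{eq:HLV}
\Vol\X_n(a,b,\dots,b)=-\Big(\frac b2\Big)^n\sum_{i=0}^n\binom ni(2i-3)!!\Big(2n-1+\frac{2a-2}{b}\Big)^{n-i},
\end{equation}
and asked for the volume for general $\bx$.

Formula \eqref{eq:HLV} has since been extended to Ehrhart polynomials, by Behrend \cite{Beh} for $b=1$ and by Hill, Luo, Trinh, and Vindas-Mel\'endez \cite{HLTV} for all $b$. For general $\bx$, Bayer et al.\ \cite{Bay} described the faces. Liu and Thawinrak \cite[Corollary 7.6]{LT} and Hill et al.\ \cite[Theorem 5.9 and Corollary 5.11]{HLTV} obtained the volume and the Ehrhart polynomial from Postnikov's theory \cite{Pos}, as sums over draconian sequences. These sums have superexponentially many terms, in general of both signs, so they do not show how large the volume is. In this paper we give a compact exact formula for every $\bx$, and we determine the size of the volume.

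Throughout, we put
\[
u_i=x_1+\dots+x_i-1,\qquad S_k=u_n+u_{n-1}+\dots+u_{n-k+1},\qquad S_0=0 .
\]
In Section \ref{sec:exact}, we prove the exact formula. Let $D=\{(k,c)\in\Z^2:0\le c<k<n\}$, ordered lexicographically. Let $M$ be the square matrix whose rows are indexed by $(0,0)$ followed by $D$, whose columns are indexed by $D$ followed by $(n,n)$, and whose entries are
\begin{equation}\label{eq:M}
M_{(k,c),(k',c')}=\frac{(S_{k'}-S_k)^{c'-c}}{(k'-k)!\,(c'-c)!}
\end{equation}
if $k'\ge k$ and $c'\ge c$, and $0$ otherwise. Here $0^0=1$.

\begin{theorem}\label{thm:det}
For every $\bx$,
\[
\Vol\X_n(\bx)=(-1)^{\binom n2}\,n!\,\det M .
\]
The same expression equals $|t\X_n(\bx)\cap\Z^n|$, for every positive integer $t$, if the numerator in \eqref{eq:M} is replaced by $s(s+1)\cdots(s+c'-c-1)$, where $s=t(S_{k'}-S_k)$ for $k>0$ and $s=tS_{k'}+1$ for $k=0$.
\end{theorem}

Our main results concern the size of the volume. The Painlev\'e I equation $\varphi''=6\varphi^2+\tau$ has a real solution, the \emph{tritronqu\'ee} solution, which increases on the negative axis and satisfies $\varphi(\tau)=-\sqrt{-\tau/6}+O(\tau^{-2})$ as $\tau\to-\infty$ \cite{JK}. Its smallest real pole is $\tau_*=2.3841\ldots$; see \cite{JK} and, for a rigorous enclosure, \cite{AT}. Put
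\[
\omega=\int_0^1\frac{dt}{\sqrt{1-t^4}},\qquad C_*=\tau_*\,(3\omega^2)^{2/5}=4.59\ldots,
\]
and
\[
B_n(\bx)=n^n\max\Big\{g_1g_2\cdots g_n:\ g\in\R_{\ge0}^n,\ \sum_{j=1}^n\min(j,k)\,g_j\le S_k\text{ for }1\le k\le n\Big\}.
\]
If the sequence $0,\frac1{x_n},\dots,\frac1{x_2},\frac1{x_1-1}$ is nondecreasing and concave, then $B_n(\bx)=n^n(x_1-1)x_2\cdots x_n$.

\begin{theorem}\label{thm:uniform}
For every $\bx$ we have $\Vol\X_n(\bx)\le B_n(\bx)$. As $n\to\infty$,
\[
\sup_{\bx}\ \log\frac{B_n(\bx)}{\Vol\X_n(\bx)}=(C_*+o(1))\,n^{1/5}.
\]
The supremum may be taken over all $\bx$ of length $n$, or only over those with positive entries.
\end{theorem}

The term of order $n^{1/5}$ can be computed whenever $\bx$ has a limit shape. Let $f:[0,1)\to[0,\infty)$ be nondecreasing, right-continuous, integrable, and not identically zero. Let $\nu$ be the measure on $(0,1]$ with $\nu([s,1])=f(1-s)$. Among the positive, concave, nondecreasing functions $J$ on $(0,1]$, exactly one minimizes
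\[
\Psi(J)=\int J\,d\nu-\int_0^1\log J(s)\,ds
\]
(Lemma \ref{lem:var}). If $f$ is $C^1$, $f(0)=0$, and $1/f'(1-s)$ is concave and nondecreasing in $s$, then the minimizer is $J(s)=1/f'(1-s)$.

\begin{theorem}\label{thm:profile}
Suppose that $x_1+\dots+x_i=n^2\int_{(i-1)/n}^{i/n}f(t)\,dt+O(1)$ uniformly in $i$ as $n\to\infty$, and let $J$ minimize $\Psi$. Then
\[
\log\Vol\X_n(\bx)=n\log n-n\int_0^1\log J(s)\,ds-\frac{\tau_*}{12^{1/5}}\,n^{1/5}\int_0^1\Big(\frac{-J''(s)}{J(s)}\Big)^{2/5}ds+o(n^{1/5}),
\]
where $J''$ is the second derivative of $J$, which exists almost everywhere.
\end{theorem}

For Lipschitz $f$ the hypothesis reads $x_1+\dots+x_i=nf(i/n)+O(1)$. The family in \eqref{eq:HLV} has $f(t)=bt$ and constant $J$, so the term of order $n^{1/5}$ vanishes there.

In Section \ref{sec:walk}, we write the volume as an expectation over an integrated random walk that is kept nonnegative and penalized by its area. Maximum entropy exponential variables were used to estimate volumes by Barvinok and Hartigan \cite{BH}. Links between integrated exponential walks, order statistics, and majorization appear in Vysotsky \cite{Vys} and Cunden et al.\ \cite{CFFG}.

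In Section \ref{sec:constant}, we compute the decay rate of this expectation from a facet recursion for the regular permutahedron. The recursion is a weighted form of the pyramid decomposition used in \cite{AW,HLV,dlF}, and earlier by Conway and Sloane \cite{CS} for second moments. In Section \ref{sec:asymp}, we prove Theorems \ref{thm:uniform} and \ref{thm:profile}. Section \ref{sec:future} lists what remains open.

\section{An exact formula for the volume}\label{sec:exact}

Let $A$ be the $n\times n$ matrix with entries $\min(j,k)$, and let $d=(x_n,\dots,x_2,x_1-1)$. Then $S_k=(Ad)_k$. For any nonzero $d\in\R^n_{\ge0}$ we define $S=Ad$ and
\[
P(d)=\{y\in\R_{\ge0}^n:\ y(U)\le S_{|U|}\text{ for all }U\subseteq[n]\},\qquad y(U)=\sum_{i\in U}y_i .
\]
The sequence $S_0,\dots,S_n$ is nondecreasing and concave, so $P(d)$ is a polymatroid. By the greedy algorithm \cite{Edm}, its vertices are the permutations of the vectors $(0,\dots,0,u_{k+1},\dots,u_n)$. Hence $\X_n(\bx)=P(d)+(1,\dots,1)$; see also \cite[Theorem 2.3]{Bay}.

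We begin with an inclusion--exclusion identity of Brianchon--Gram type.

\begin{lemma}\label{lem:chains}
For $y\in\R^n_{\ge0}$, let $\mathcal F=\{U\subseteq[n]:y(U)>S_{|U|}\}$. The sum of $(-1)^r$ over all chains $U_1\subsetneq\dots\subsetneq U_r$ in $\mathcal F$, with $r\ge0$, is $1$ if $y\in P(d)$ and $0$ otherwise.
\end{lemma}

\begin{proof}
If $y\in P(d)$, only the empty chain occurs. Otherwise, let $U_*$ maximize the supermodular function $e(U)=y(U)-S_{|U|}$. For $U\in\mathcal F$,
\[
e(U\cap U_*)\ge e(U)+e(U_*)-e(U\cup U_*)\ge e(U)>0 .
\]
Thus $U\mapsto U\cap U_*$ is an order-preserving map of $\mathcal F$ to itself with $U\supseteq U\cap U_*\subseteq U_*$. By \cite[\S1.5]{Qui}, the order complex of $\mathcal F$ is contractible. Its reduced Euler characteristic therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Integrate Lemma \ref{lem:chains} over the simplex $\{y\ge0:y([n])\le S_n\}$. There the sets in a chain have sizes $0<k_1<\dots<k_r<n$. Put $k_0=0$ and $k_{r+1}=n$. There are $n!/\prod_j(k_{j+1}-k_j)!$ chains with these sizes, and by symmetry each contributes as much as the chain $U_j=[k_j]$.

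In the coordinates $z_i=y_1+\dots+y_i$, the simplex is $0\le z_1\le\dots\le z_n\le S_n$. Let $c_j$ be the number of $i$ with $z_i\le S_{k_j}$, and put $c_0=0$ and $c_{r+1}=n$. The condition $y([k_j])>S_{k_j}$ says that $c_j<k_j$. The set on which $c_1\le\dots\le c_r$ take given values has volume
\begin{equation}\label{eq:cells}
\prod_{j=0}^r\frac{(S_{k_{j+1}}-S_{k_j})^{c_{j+1}-c_j}}{(c_{j+1}-c_j)!}.
\end{equation}
Consequently,
\begin{equation}\label{eq:paths}
\frac{\Vol P(d)}{n!}=\sum_{r\ge0}(-1)^r\sum_{\substack{(k_j,c_j)\in D\\k_1<\dots<k_r}}\ \prod_{j=0}^rM_{(k_j,c_j),(k_{j+1},c_{j+1})}.
\end{equation}
Let $\widetilde M$ be given by \eqref{eq:M}, with both rows and columns indexed by $(0,0)$, $D$, $(n,n)$. It is upper unitriangular, and its nonzero off-diagonal entries have $k<k'$. The expansion $\widetilde M^{-1}=\sum_r(1-\widetilde M)^r$ shows that \eqref{eq:paths} is minus the top right entry of $\widetilde M^{-1}$. By Cramer's rule that entry is $(-1)^{|D|+1}\det M$, and $|D|=\binom n2$.

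For lattice points, replace $S$ by $tS$ and sum instead of integrating. The $j$-th factor of \eqref{eq:cells} becomes the number of multisets of size $c_{j+1}-c_j$ drawn from the integers in $(tS_{k_j},tS_{k_{j+1}}]$, or in $[0,tS_{k_1}]$ if $j=0$. This gives the stated entries.
\end{proof}

Since $M$ is a Hessenberg matrix, both determinants can be evaluated in $O(n^4)$ arithmetic operations.

\begin{example}
For $\bx=(2,1,1)$ we have $(S_1,S_2,S_3)=(3,5,6)$ and
\[
M=\begin{pmatrix}1&1/2&5/2&6\\1&1&2&9/4\\0&1&0&1/6\\0&0&1&1/2\end{pmatrix},\qquad\det M=-\frac{43}{12}.
\]
The volume is $43/2$, in agreement with \eqref{eq:HLV}.
\end{example}

\section{The volume and an integrated random walk}\label{sec:walk}

\subsection{An integral representation}
On the chamber $y_1\ge\dots\ge y_n\ge y_{n+1}:=0$, use the coordinates $g_k=y_k-y_{k+1}$. This gives
\begin{equation}\label{eq:chamber}
\Vol P(d)=n!\Vol\Gamma(d),\qquad\Gamma(d)=\{g\in\R^n_{\ge0}:Ag\le Ad\}.
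\end{equation}

\begin{definition}
A vector $I\in\R^n_{>0}$ is \emph{admissible} if $0,I_1,\dots,I_n$ is nondecreasing and concave. We then write $\sigma_k=1/I_k$ and $V=A^{-1}I$.
\end{definition}

Explicitly, $V_k=2I_k-I_{k-1}-I_{k+1}$, where $I_0=0$ and $I_{n+1}=I_n$. So admissibility means that $V\ge0$. It implies
\begin{equation}\label{eq:adm}
\sigma_j\le\sigma_k\le\frac jk\,\sigma_j\quad(k\le j),\qquad\qquad\sum_{j\ge k}\sigma_jV_j\le\frac1k .
\end{equation}
Let $\xi_1,\xi_2,\dots$ be independent exponential random variables of mean $1$, and put
\[
Y_k=\sum_{j=1}^n\min(j,k)\,\sigma_j(1-\xi_j),\qquad Z=Y+A(d-\sigma),\qquad\cZ(I,d)=\E\big[e^{-V\cdot Z};\,Z\ge0\big].
\]
We abbreviate $\cZ(I)=\cZ(I,\sigma)$. This quantity is unchanged when $I$ is multiplied by a positive constant.

\begin{proposition}\label{prop:rep}
For every admissible $I$, we have $\Vol P(d)=n!\,e^{I\cdot d}\,\sigma_1\cdots\sigma_n\,\cZ(I,d)$.
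\end{proposition}

\begin{proof}
The vector $g=(\sigma_k\xi_k)_k$ has density $e^{-I\cdot g}/\prod_k\sigma_k$ on $\R^n_{\ge0}$, and $Z=A(d-g)$. Thus $g\in\Gamma(d)$ if and only if $Z\ge0$, and $I\cdot g=I\cdot d-V\cdot Z$. Now apply \eqref{eq:chamber}.
\end{proof}

Put $Y_0=0$ and $W_k=Y_{k+1}-Y_k$. Then
\begin{equation}\label{eq:walk}
Y_k=Y_{k-1}+W_{k-1},\qquad W_k=W_{k-1}+\sigma_k(\xi_k-1),
\end{equation}
and $W_{n-1}=\sigma_n(1-\xi_n)$. We call the Markov chain \eqref{eq:walk} \emph{the walk}, and write $\E_a$ for expectation when it starts at $a\in\R^2$. Taking $w=W_0$ as a variable of integration in place of $\xi_n$ gives
\begin{equation}\label{eq:markov}
\cZ(I,d)=\int_\R\E_{(0,w)}\big[e^{-V\cdot Z}\rho(W_{n-1});\,Z\ge0\big]\,dw,\qquad\rho(w)=I_ne^{I_nw-1}\,\mathbf 1_{\{I_nw\le1\}} .
\end{equation}

To measure the walk \emph{in units $(\bar\sigma,\ell)$} means to divide time by $\ell$, to divide $Y$ by $\bar\sigma\ell^{3/2}$ and $W$ by $\bar\sigma\ell^{1/2}$, and to interpolate linearly. Suppose that $\ell\to\infty$, that $\sigma_k/\bar\sigma\to1$ uniformly, and that the initial state in these units tends to $(y,w)$. By the invariance principle \cite{Pro}, the walk then converges in law to the process
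\[
X_t=(Y_t,W_t),\qquad W_t=w+B_t,\qquad Y_t=y+\int_0^tW_s\,ds,
\]
where $B$ is standard Brownian motion. Define
\[
\mathcal P_tF(a)=\E_a\big[e^{-\int_0^tY}F(X_t);\ Y\ge0\text{ on }[0,t]\big],\qquad\Phi(t)=\sup_{a}\mathcal P_t1(a).
\]
The function $\Phi$ is submultiplicative. Hence the limit $\kappa=-\lim_{t\to\infty}t^{-1}\log\Phi(t)$ exists, and $\Phi(t)\ge e^{-\kappa t}$ for all $t$.

\subsection{Estimates on blocks}
We will cut the time axis into blocks and use the Markov property. The first lemma shows, in particular, that $\kappa<\infty$.

\begin{lemma}\label{lem:density}
For each compact $Q\subset(0,\infty)\times\R$ there are $c,H>0$ such that, for all $a\in Q$ and all open $O\subseteq Q$,
\[
\mathbb P_a(0<Y<H\text{ on }[0,1],\ X_1\in O)\ge c\operatorname{area}(O).
\]
\end{lemma}

\begin{proof}
The Gaussian density of $X_1$ at $b$ is bounded below for $a,b\in Q$. Given $X_1=b$, the path $Y$ is the cubic with boundary data $a,b$, plus a centered Gaussian process whose law does not depend on $a$ or $b$. The support of this process contains all smooth functions that vanish together with their derivatives at $0$ and $1$. So the conditional probability that $0<Y<H$ is lower semicontinuous in $(a,b)$ and is positive for large $H$. The claim follows by compactness.
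\end{proof}

Fix the box $K=[1,2]\times[-2,-1]$.

\begin{lemma}\label{lem:steer}
For every $R\ge2$ there are $\ell_0,c,H>0$ with the following property. Let $\ell\ge\ell_0$, let $\ell\le N\le R\ell$, and let $1/R\le\sigma_k/\bar\sigma\le R$ for $k\le N$. In units $(\bar\sigma,\ell)$, start the walk in $[1/R,R]\times[-R,R]$. Then, with probability at least $c$, it satisfies $0\le Y\le H$ for $N$ steps and ends in $K$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of instances with $\ell,H\to\infty$ in which the probability tends to $0$. Pass to a subsequence along which $N/\ell$, the initial state, and the functions $t\mapsto\ell^{-1}\sum_{k\le t\ell}\sigma_k^2/\bar\sigma^2$ converge. The limit function is bi-Lipschitz. By the invariance principle for triangular arrays \cite{Pro}, the walk converges to $X$ with $B$ time-changed by this function. The time-changed Brownian motion has full support. So, for large fixed $H$, the open event that $0<Y<H$ throughout and the final state is interior to $K$ has positive probability. This contradicts the portmanteau theorem.
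\end{proof}

To leave the line $Y=0$ we use the following observation. Let $\ell\ge4$, let $\sigma_k\le\ell\sigma_\ell$ for $k\le\ell$, and start the walk at $(0,w)$. On the event
\begin{equation}\label{eq:launch}
\sigma_\ell\sqrt\ell\le w\le2\sigma_\ell\sqrt\ell,\qquad|\xi_k-1|\le\ell^{-2}\quad(k\le\ell),
\end{equation}
we have $|W_k-w|\le\sigma_\ell$ for $k\le\ell$. Thus $Y$ increases, and the state at time $\ell$ lies in $[\frac12,3]^2$ in units $(\sigma_\ell,\ell)$.

The next two lemmas are matching upper and lower bounds. In both, the $V_k$ are arbitrary nonnegative weights.

\begin{lemma}\label{lem:upper}
Consider a sequence of blocks of $N$ steps, with $\ell\to\infty$, $N/\ell\to T>0$, and $\sigma_k/\bar\sigma\to1$ uniformly. Suppose that the measures $\lambda=\bar\sigma\ell^{3/2}\sum_{k=1}^NV_k\delta_{k/\ell}$ converge weakly to Lebesgue measure on $[0,T]$. Suppose also that $Z_k-Y_k$ is deterministic and is $o(\bar\sigma\ell^{3/2})$ uniformly over those $k$ with $V_k>0$. Then
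\[
\limsup\ \sup_a\ \E_a\big[e^{-\sum_kV_kZ_k};\ Z_1,\dots,Z_N\ge0\big]\le\Phi(T).
\]
\end{lemma}

\begin{proof}
Work in units $(\bar\sigma,\ell)$, and choose initial states $a=(y,w)$ that nearly attain the supremum. On the support of $\lambda$, the path $Z$ equals $y+wt$ plus a term that does not depend on $a$ and is bounded in probability.

If $|a|\to\infty$ along a subsequence, then $\int|Z|\,d\lambda\to\infty$ in probability, and the expectation tends to $0$. If $a$ converges along a subsequence, couple the walks so that they converge almost surely and uniformly to $X$. When the limit $Y$ is negative somewhere, it is negative on an interval that eventually has positive $\lambda$-measure, so the constraint eventually fails. Otherwise $\int Z\,d\lambda\to\int_0^TY$. Fatou's lemma completes the proof.
\end{proof}

\begin{lemma}\label{lem:lower}
For every $\eps>0$ there are a positive integer $T$, constants $h,\delta_0,\ell_0>0$, and a bounded piecewise continuous function $\bar y:[0,T]\to[0,\infty)$ such that
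\[
h+\int_0^T\bar y\le(\kappa+\eps)T
\]
and the following holds. Let $\ell\ge\ell_0$ be an integer, and let $|\sigma_k/\bar\sigma-1|\le\delta_0$ for $k\le T\ell$. Start the walk in $K$, in units $(\bar\sigma,\ell)$, and let $\mathcal G$ be the event that $Y\ge0$ for $T\ell$ steps and the final state is in $K$. Then, for all nonnegative weights $V_k$,
\[
\E\big[e^{-\sum_{k=1}^{T\ell}V_kY_k};\,\mathcal G\big]\ge\exp\Big(-h-\bar\sigma\ell^{3/2}\sum_{k=1}^{T\ell}V_k\,\bar y(k/\ell)\Big).
\]
\end{lemma}

\begin{proof}
We take $\eps<1$ and prove the statement with $9\eps$ in place of $\eps$.

We have $\mathcal P_11(a)\le\E_ae^{-\int_0^1|Y|}\to0$ as $|a|\to\infty$. So there is a box $Q_0=[0,R]\times[-R,R]$, with $R\ge2$, outside which $\mathcal P_11\le\eta:=e^{-\kappa-1}$. Put $\Phi_0(r)=\sup_{a\in Q_0}\mathcal P_r\mathbf 1_{Q_0}(a)$. Splitting a path at the first and last integer times at which it lies in $Q_0$ gives
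\[
e^{-\kappa N}\le\Phi(N)\le\eta^N+\sum_{0\le i\le j\le N}\eta^{i+N-j-1}\,\Phi_0(j-i).
\]
Hence there are arbitrarily large integers $r$, and points $a_r\in Q_0$, with $\mathcal P_r\mathbf 1_{Q_0}(a_r)>e^{-(\kappa+\eps)r}$. Put
\[
Q=[\eps,R+6]\times[-R-2,R+2],\qquad O=a_r+(3\eps,4\eps)\times(-\eps/r,\eps/r),\qquad T=r+2 .
\]
We divide the block into three parts, of lengths $1$, $r$, and $1$ in units $(\bar\sigma,\ell)$. We work in these units and write $\hat V_k=\bar\sigma\ell^{3/2}V_k$.

In the first part we steer from $K$ into $O$, and in the third from $Q$ into $K$. Apply Lemma \ref{lem:density}, the portmanteau theorem, and compactness. For large $\ell$ and small $\delta_0$, each of the two moves has probability at least $c/r$ while $0<Y<H$, where $c$ and $H$ do not depend on $r$. We take $\bar y=H$ on these parts.

For the middle part, choose a continuous cutoff $\chi$ on paths $[0,r]\to\R^2$, with values in $[0,1]$. We require that $\chi$ vanish unless $-\eps<Y<H_r$ and $X_r$ is within $\eps$ of $Q_0$, and that $G=\chi e^{-\int Y}$ satisfy $\E_{a_r}G>e^{-(\kappa+\eps)r}$. This is possible when $H_r$ is large. Let $m(t)=\E_{a_r}[GY_t]/\E_{a_r}G$.

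Let $\tilde Y$ be the walk that starts at $a_r$ and uses the variables $\xi_k$ of the middle part. Define $\tilde\chi$, $\tilde G$, and $\tilde m$ from this walk in the same way. For large $\ell$ and small $\delta_0$, weak convergence gives $\E\tilde G>e^{-(\kappa+\eps)r}$ and $|\tilde m-m|\le\eps$ on $[0,r]$. By Jensen's inequality for the probability measure with density $\tilde G/\E\tilde G$,
\[
\E\big[\tilde\chi\,e^{-\sum\hat V_k\tilde Y_k}\big]
=\E\big[\tilde G\,e^{\int\tilde Y-\sum\hat V_k\tilde Y_k}\big]
\ge\exp\Big(-(\kappa+2\eps)r+\int_0^rm-\sum\hat V_k\,\big(m(k/\ell)+\eps\big)\Big).
\]
The actual walk starts this part in $O$, so $2\eps<Y-\tilde Y<5\eps$ throughout. When $\tilde\chi>0$, it therefore stays positive and ends in $Q$. We take $\bar y=m+6\eps\ge0$ on this part, with the time shifted by $1$.

The required inequality now holds with $h=(\kappa+2\eps)r-\int_0^rm+2\log(r/c)$. We have
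\[
h+\int_0^T\bar y=(\kappa+8\eps)r+2\log(r/c)+2H,
\]
which is at most $(\kappa+9\eps)T$ for large $r$.
\end{proof}

\section{The regular permutahedron and the first Painlev\'e equation}\label{sec:constant}

In this section we evaluate $\kappa$.

\begin{proposition}\label{prop:kappa}
We have $\kappa=12^{-1/5}\tau_*$.
\end{proposition}

For $m\ge2$, with $Z_0=Z_m=0$, put
\[
\Omega_m=\{Z\in\R_{\ge0}^{m-1}:2Z_k-Z_{k-1}-Z_{k+1}\le1\text{ for }0<k<m\},\qquad p_m(\theta)=\int_{\Omega_m}e^{-\theta\sum_kZ_k}\,dZ,
\]
and let $p_1=1$. The polytope $\Omega_m$ is the part of the regular permutahedron in one Weyl chamber, with the slacks of the facet inequalities as coordinates. We compute
\[
\Lambda(\theta)=-\limsup_{m\to\infty}\frac1m\log\big(e^{-m}p_m(\theta)\big)
\]
for small $\theta>0$ in two ways.

\begin{lemma}\label{lem:Lambda}
As $\ell\to\infty$ through the integers, $\ell\,\Lambda(\ell^{-5/2})\to\kappa$.
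\end{lemma}

\begin{proof}
Let $\theta=\ell^{-5/2}$ and $\sigma_k\equiv1$. Change variables from $Z=Y$ to $w=W_0$ and $\xi_1,\dots,\xi_{m-2}$. Since $\sum_{k\le m-2}\xi_k=m-2+W_{m-2}-w$, we get
\[
p_m(\theta)=e^{m-2}\int_0^\infty\E_{(0,w)}\Big[e^{W_{m-2}-w-\theta\sum_{k<m}Y_k};\ Y_1,\dots,Y_{m-1}\ge0,\ Y_{m-1}+W_{m-2}\le1\Big]dw .
\]
On this event $W_{m-2}\le1$. Cut the time axis into blocks of $T\ell$ steps. Lemma \ref{lem:upper} gives $\liminf\ell\Lambda\ge-T^{-1}\log\Phi(T)$, and the right side tends to $\kappa$ as $T\to\infty$.

For the other direction, fix $\eps>0$ and a large $\ell$. Use \eqref{eq:launch} and Lemma \ref{lem:steer} to reach $K$ in $2\ell$ steps, and then use $N$ blocks of Lemma \ref{lem:lower}. Each of these blocks contributes a factor of at least $e^{-(\kappa+2\eps)T}$. Afterwards $Y\le2\ell^{3/2}$ and $W\le-\ell^{1/2}$. Require that $\xi_k\le1$ in the following steps. Then $Y$ becomes negative within $2\ell+1$ steps. If $m$ is the first time with $Y_m<0$, then $Y_{m-1}+W_{m-2}\le Y_m+1<1$, as the formula above requires. Therefore
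\[
\sum_{0\le m-NT\ell\le4\ell+1}e^{-m}p_m(\theta)\ge c\,e^{-(\kappa+2\eps)TN},
\]
where $c>0$ does not depend on $N$. Hence $\ell\Lambda\le\kappa+2\eps$.
\end{proof}

For $\gamma\ge0$, define $q_m=q_m(\gamma)$ by $q_1=1$ and
\begin{equation}\label{eq:q}
\big(m-1+\gamma(m^3-m)\big)q_m=\frac12\sum_{i+j=m}ij\,q_iq_j\qquad(m\ge2).
\end{equation}
At $\gamma=0$ this is the classical recursion for labeled trees, so $q_m(0)=m^{m-2}/m!$.

\begin{lemma}\label{lem:compare}
For every $\eta\in(0,1)$ there is a constant $C$ such that, for all $m\ge1$ and $\theta\ge0$,
\[
q_m(\theta/12)\le p_m(\theta)\le(1+C\theta)^{m-1}q_m\big((1-\eta)\theta/12\big).
\]
\end{lemma}

\begin{proof}
Put $b_k=k(m-k)/2$, so that $2b_k-b_{k-1}-b_{k+1}=1$ and $\sum_kb_k=(m^3-m)/12$. Apply the divergence theorem on $\Omega_m$ to the vector field $(Z-b)e^{-\theta\sum Z_k}$. It is tangent to the hyperplanes $2Z_k-Z_{k-1}-Z_{k+1}=1$, and the face $Z_i=0$ is $\Omega_i\times\Omega_{m-i}$. Thus
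\begin{equation}\label{eq:p}
(m-1+\theta r_m)\,p_m=\frac12\sum_{i+j=m}ij\,p_ip_j,\qquad r_m=\frac{m^3-m}{12}-\Big\langle\sum_kZ_k\Big\rangle_\theta .
\end{equation}
Here $\langle\cdot\rangle_\theta$ is the mean under the probability density on $\Omega_m$ proportional to $e^{-\theta\sum Z_k}$. In particular, $p_m(0)=q_m(0)$.

In the coordinates $\xi_k=1-2Z_k+Z_{k-1}+Z_{k+1}\ge0$ we have $\sum Z_k=\sum b_k(1-\xi_k)$. Hence $0\le r_m\le(m^3-m)/12$. In these coordinates $\Omega_m$ has volume $mp_m(0)=m^{m-1}/m!$, and $\sum\xi_k\le m-1$ on it. By Stirling's formula, the uniform density on $\Omega_m$ is at most $O(m^{3/2})$ times the density of independent exponential variables. For independent exponentials, $\sum b_k(1-\xi_k)$ has fourth moment $O(m^{10})$. The mean $\langle\sum Z_k\rangle_\theta$ decreases with $\theta$, so
\[
\Big\langle\sum Z_k\Big\rangle_\theta\le\Big\langle\Big(\sum Z_k\Big)^4\Big\rangle_0^{1/4}=O(m^{23/8}).
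\]
Thus $r_m\ge(1-\eta)(m^3-m)/12$ for all $m$ beyond a bound that depends only on $\eta$. Using $r_m\ge0$ for the remaining $m$, we obtain, for a suitable $C$ and all $m\ge2$,
\[
\frac{m-1+(1-\eta)\theta(m^3-m)/12}{1+C\theta}\le m-1+\theta r_m\le m-1+\frac{\theta(m^3-m)}{12}.
\]
Now compare \eqref{eq:q} and \eqref{eq:p} by induction on $m$.
\end{proof}

\begin{lemma}\label{lem:painleve}
Let $t_c(\gamma)$ be the abscissa of convergence of $F_\gamma(t)=\sum_{m\ge1}q_m(\gamma)e^{m(t-1)}$. Then $t_c(\gamma)\sim\tau_*(12\gamma^2)^{1/5}$ as $\gamma\to0^+$.
\end{lemma}

\begin{proof}
Put $G_\gamma=F_\gamma'$. Recursion \eqref{eq:q} says that
\begin{equation}\label{eq:ode}
G_\gamma-F_\gamma+\gamma(G_\gamma''-G_\gamma)=\tfrac12G_\gamma^2 .
\end{equation}
For $\gamma=0$ the series converges when $t\le0$. For $t<0$ we have $G_0=e^{t-1+G_0}<1$, and so
\[
G_0'=\frac{G_0}{1-G_0},\qquad G_0''=\frac{G_0}{(1-G_0)^3},\qquad F_0=\frac12-\frac{(1-G_0)^2}2 .
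\]
Also, $1-G_0\sim\sqrt{2|t|}$ as $t\to0^-$.

We first compare $F_\gamma$ with $F_0$ for $t<0$. Since $q_m(\gamma)\le q_m(0)$, the series $\Delta=F_0-F_\gamma$ has nonnegative coefficients. Subtracting the two instances of \eqref{eq:ode} and using $G_\gamma\le G_0$ gives
\[
(1-G_0)\Delta'-\Delta\le\gamma(G_\gamma''-G_\gamma)\le\gamma(G_0''-G_0)\le\frac{3\gamma G_0^2}{(1-G_0)^3}.
\]
Dividing by $G_0(1-G_0)$ gives $(\Delta/G_0)'\le3\gamma G_0'/(1-G_0)^3$. Since $\Delta/G_0\to0$ as $t\to-\infty$, integration yields
\begin{equation}\label{eq:Delta}
0\le\Delta\le\frac{3\gamma}{2(1-G_0)^2},\qquad0\le\Delta'\le\frac{9\gamma}{2(1-G_0)^4}.
\end{equation}

Next we rescale. Let $\alpha=(12\gamma^2)^{1/5}$ and $\beta=\sqrt{12\alpha}$, so that $\gamma=\alpha^3/\beta$. Put
\[
\varphi_\gamma(\tau)=\frac{G_\gamma(\alpha\tau)-1}\beta,\qquad\Theta_\gamma(\tau)=\frac{F_\gamma(\alpha\tau)-\frac12}\alpha .
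\]
Then \eqref{eq:ode} becomes
\begin{equation}\label{eq:system}
\varphi_\gamma''=6\varphi_\gamma^2+\Theta_\gamma+\frac\gamma\alpha(1+\beta\varphi_\gamma),\qquad\Theta_\gamma'=1+\beta\varphi_\gamma,
\end{equation}
where $\beta$ and $\gamma/\alpha$ tend to $0$. By \eqref{eq:Delta}, locally uniformly on $\tau<0$,
\[
\Theta_\gamma(\tau)\to\tau,\qquad\big|\varphi_\gamma(\tau)+\sqrt{-\tau/6}\big|\le\tfrac3{32}\tau^{-2}+o(1).
\]
By \eqref{eq:system}, the $\varphi_\gamma''$ are locally bounded there too. So the family $\varphi_\gamma$ is precompact in $C^1_{\rm loc}(-\infty,0)$. Every limit $\tilde\varphi$ is a nondecreasing solution of Painlev\'e I with $\tilde\varphi=-\sqrt{-\tau/6}+O(\tau^{-2})$.

We claim that $\tilde\varphi$ is the tritronqu\'ee solution $\varphi$. The difference $z=\tilde\varphi-\varphi$ satisfies $z''=-Qz$, where $Q=-6(\tilde\varphi+\varphi)$ is positive and nonincreasing near $-\infty$. So $(z')^2+Qz^2$ is nonnegative and nonincreasing there. It tends to $0$ at $-\infty$, because $z=O(\tau^{-2})$, $Q=O(|\tau|^{1/2})$, and $z''=O(|\tau|^{-3/2})$. Hence $z=0$.

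By continuous dependence, for each $\tau_1<\tau_*$ and all small $\gamma$, the solution of \eqref{eq:system} continues analytically along the real axis up to $\tau_1$. It converges there to $(\varphi,\tau)$ as $\gamma\to0$. The series $F_\gamma$ has nonnegative coefficients, so Pringsheim's theorem gives $t_c(\gamma)\ge\alpha\tau_1$.

Finally, $\varphi(\tau_1)\to+\infty$ as $\tau_1\uparrow\tau_*$. For $\tau_1\in(0,\tau_*)$ and small $\gamma$ we have $\Theta_\gamma(\tau_1)>0$. As long as the series converges, $\Theta_\gamma$ and $\varphi_\gamma$ increase and $1+\beta\varphi_\gamma>0$. So $\varphi_\gamma''\ge6\varphi_\gamma^2$ beyond $\tau_1$. This forces blow-up before $\tau_1+O(\varphi(\tau_1)^{-1/2})$. Thus $\limsup t_c(\gamma)/\alpha\le\tau_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
By Lemma \ref{lem:compare},
\[
t_c\big((1-\eta)\theta/12\big)-C\theta\le\Lambda(\theta)\le t_c(\theta/12).
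\]
Since $\eta$ is arbitrary, Lemma \ref{lem:painleve} gives $\Lambda(\theta)\sim12^{-1/5}\tau_*\theta^{2/5}$. Compare this with Lemma \ref{lem:Lambda}.
\end{proof}

\section{Asymptotics of the volume}\label{sec:asymp}

Let $J$ be positive, concave, and nondecreasing on $(0,1]$. We write $\mu$ for the measure on $(0,1)$ that is minus the distributional second derivative of $J$. We write $v=-J''$ for the density of its absolutely continuous part, and we put
\[
\cA(J)=\int_0^1(v/J)^{2/5}\,ds .
\]

\subsection{Lower and upper bounds}
When $I_k\approx J(k/n)$, the weights $V_k$ have average size $n^{-2}$. Confining the walk on a time scale $\ell$ costs about $1/\ell+n^{-2}\ell^{3/2}$ per step, which is least when $\ell$ has order $n^{4/5}$. The next two propositions make this precise.

\begin{proposition}\label{prop:low}
Let $I=I^{(n)}$ be admissible vectors with $I_{\lceil ns\rceil}\to J(s)$ for every $s\in(0,1]$, as $n\to\infty$ along some sequence. Then
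\[
\limsup\big(-n^{-1/5}\log\cZ(I)\big)\le\kappa\,\cA(J).
\]
\end{proposition}

\begin{proof}
We restrict \eqref{eq:markov} to suitable paths and multiply the bounds for the blocks. By the \emph{cost} of a block we mean minus the logarithm of its bound.

Fix $\eps>0$ and $\delta\in(0,\frac14)$ such that $\delta$ and $1-\delta$ are not atoms of $\mu$. Take $T,h,\delta_0,\bar y$ from Lemma \ref{lem:lower}. Partition $[\delta,1-\delta]$ into finitely many intervals $E$ whose endpoints are not atoms, so finely that $J$ varies on each by a factor less than $1+\delta_0/2$. Derivatives of concave functions converge wherever the limit is differentiable. Hence
\begin{equation}\label{eq:mass}
n\sum_{k/n\in E}V_k\to\mu(E),
\end{equation}
and the same holds for every interval whose endpoints lie in $(0,1)$ and are not atoms.

\emph{The two ends.} Let $L(k)=\lceil(k_0+\min(k,n-k))^{4/5}\rceil$, where $k_0$ is a large absolute constant. Begin with \eqref{eq:launch} for $\ell=L(0)$. Then, until time $\delta n$, repeatedly apply Lemma \ref{lem:steer}, with $\bar\sigma=\sigma_k$ and $N=\ell=L(k)$ when the current time is $k$. Do the same from time $(1-\delta)n$ onwards. As soon as $n-1-k\le3L(k)$, take a last block with $N=n-1-k$.

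Consecutive values of $\ell$ differ by a factor of at most $2$, and $L(k)\le2k$ for $k\ge L(0)$. By \eqref{eq:adm}, an absolute constant $R$ therefore works in all these applications, and we choose $k_0$ so that $L(0)\ge\ell_0(R)$. The last block has bounded length and ends in $K$. Thus $Y_n\ge0$ and $\rho(W_{n-1})\ge cI_n$. The variable $w$ ranges over an interval of length at least $\sigma_n=1/I_n$. So $\rho$ and the integral over $w$ together cost $O(1)$.

There are $O((\delta n)^{1/5})$ of these blocks, each of probability bounded below. On them, $Y_k\le C\sigma_k\min(k,n+1-k)^{6/5}$. Using \eqref{eq:adm} on dyadic ranges,
\[
\sum_{k\le\delta n}V_kY_k\le C\sum_{2^j\le\delta n}2^{j/5},\qquad\sum_{k\ge(1-\delta)n}V_kY_k\le\frac{C(\delta n)^{6/5}}n .
\]
The two ends therefore cost at most $C\delta^{1/5}n^{1/5}$ for large $n$, where $C$ is absolute.

\emph{An interval $E$.} Put
\[
\bar\sigma_E=\frac1{J(\min E)},\qquad v_E=\eps+\frac{\mu(E)}{|E|},\qquad\ell_E=\big\lfloor(\bar\sigma_Ev_E)^{-2/5}n^{4/5}\big\rfloor .
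\]
Cut $\Z$ into consecutive blocks of $T\ell_E$ steps. Apply Lemma \ref{lem:lower} to those that lie in $nE$ at distance at least $\ell_E$ from its endpoints. There are $T\ell_E$ ways to place the cuts. Averaged over these, the coefficient of each $V_k$ in the cost is at most $\bar\sigma_E\ell_E^{3/2}(T^{-1}\int\bar y+o(1))$. By \eqref{eq:mass}, some placement has total cost at most
\[
(1+o(1))\bigg(\frac{n|E|}{T\ell_E}\,h+\bar\sigma_E\ell_E^{3/2}\,\frac{v_E|E|}{nT}\int_0^T\bar y\bigg)\le(\kappa+\eps+o(1))\,|E|\,(\bar\sigma_Ev_E)^{2/5}n^{1/5}.
\]

\emph{The junctions.} Near each endpoint of the partition we join the pieces by one application of Lemma \ref{lem:steer}, in the units of the following piece. Here $R$ depends on $\eps$ and the partition, but not on $n$. Such a block has length $O(n^{4/5})$, probability bounded below, and height $O(n^{6/5})$. Its weights sum to $o(1/n)$, because the endpoint is not an atom. So the junctions cost $o(n^{1/5})$.

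The limit superior in the statement is thus at most
\[
C\delta^{1/5}+(\kappa+\eps)\sum_E|E|\,(\bar\sigma_Ev_E)^{2/5}.
\]
Let the mesh tend to $0$. The step function with values $v_E$ tends to $\eps+v$ almost everywhere, by Lebesgue's differentiation theorem. It is bounded in $L^1$, so its $\frac25$-th power is uniformly integrable. Hence the sum tends to $\int_\delta^{1-\delta}((\eps+v)/J)^{2/5}$. Now let $\eps\to0$, and then $\delta\to0$.
\end{proof}

\begin{proposition}\label{prop:up}
Let $I_k=J(k/n)$, and let $d=d^{(n)}$ satisfy $(Ad)_1=O(n^2)$. Suppose that $(A(d-\sigma))_k=O(n)$ for those $k$ with $V_k>0$, uniformly for $k/n$ in compact subsets of $(0,1)$. Then
\[
\liminf\big(-n^{-1/5}\log\cZ(I,d)\big)\ge\kappa\,\cA(J).
\]
\end{proposition}

\begin{proof}
In \eqref{eq:markov} we have $\rho\le J(1)$. Also $0\le Z_1\le(Ad)_1$, which confines $w$ to an interval of length $O(n^2)$.

Cut $\{1,\dots,n-1\}$ into blocks of $N=\lfloor Tn^{4/5}\rfloor$ steps, discarding the remainder. For $s$ in the interval of length $N/n$ that corresponds to a block, put
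\[
\phi_n(s)=-\log\sup_a\E_a\big[e^{-\sum V_kZ_k};\,Z_k\ge0\text{ on the block}\big]\ge0,
\]
where the sum is over that block. Put $\phi_n=0$ elsewhere. By the Markov property,
\[
-\log\cZ(I,d)\ge\frac nN\int_0^1\phi_n(s)\,ds-O(\log n).
\]

Let $s$ be a point where $J'$ has derivative $-v(s)<0$. For consecutive indices $k_1\le k\le k_2$ in the block at $s$, the sum $\sum V_k$ telescopes and equals $v(s)(k_2-k_1)n^{-2}+o(n^{-6/5})$. So Lemma \ref{lem:upper} applies with $\bar\sigma=1/J(s)$ and $\ell=(v(s)/J(s))^{-2/5}n^{4/5}$. It gives $\liminf\phi_n(s)\ge-\log\Phi\big(T(v(s)/J(s))^{2/5}\big)$. By Fatou's lemma, the limit inferior in the statement is at least
\[
\int_{\{v>0\}}-\frac1T\log\Phi\big(T(v/J)^{2/5}\big)\,ds .
\]
Let $T\to\infty$ and apply Fatou's lemma again.
\end{proof}

\subsection{The optimal uniform bound}
It remains to maximize $\cA$.

\begin{lemma}\label{lem:iso}
The maximum of $\cA(J)$ over all positive, concave, nondecreasing $J$ is $(108\,\omega^4)^{1/5}$.
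\end{lemma}

\begin{proof}
Define $\psi:[0,1]\to[0,1]$ by
\[
\psi=t^3,\qquad s=\frac3\omega\int_0^t\frac{z^4\,dz}{\sqrt{1-z^4}}\qquad(0\le t\le1).
\]
The value $t=1$ gives $s=1$, since the derivative of $z\sqrt{1-z^4}$ is $(1-3z^4)/\sqrt{1-z^4}$. Direct computation gives
\[
(\psi')^2=\omega^2(\psi^{-4/3}-1),\qquad\psi''=-\tfrac23\omega^2\psi^{-7/3},\qquad\int_0^1\psi^{-4/3}=3,\qquad\int_0^1(\psi')^2=2\omega^2 .
\]
So $\psi$ is increasing and concave, and $\cA(\psi)=3(2\omega^2/3)^{2/5}=(108\,\omega^4)^{1/5}$. Also, $\psi(s)=O(s^{3/5})$.

For any $J$, the function $r=J'/J$ is nonincreasing, $0\le r(s)\le1/s$, and $-r'=v/J+r^2$ almost everywhere. Integrating by parts,
\[
\int_\eta^1\frac vJ\,\psi^2\le r(\eta)\psi(\eta)^2+\int_\eta^1(2r\psi\psi'-r^2\psi^2)\le O(\eta^{1/5})+\int_0^1(\psi')^2 .
\]
Let $\eta\to0$. H\"older's inequality gives
\[
\cA(J)\le\Big(\int_0^1\frac vJ\,\psi^2\Big)^{2/5}\Big(\int_0^1\psi^{-4/3}\Big)^{3/5}\le(2\omega^2)^{2/5}3^{3/5}=(108\,\omega^4)^{1/5}.\qedhere
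\]
\end{proof}

By Proposition \ref{prop:kappa}, $\kappa\,(108\,\omega^4)^{1/5}=C_*$.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $\sigma$ maximize $\prod g_k$ on $\Gamma(d)$, so that $B_n(\bx)=n^n\prod\sigma_k$. Put $I_k=1/\sigma_k$. The Lagrange conditions say that $I=AV$ with $V\ge0$ and $V\cdot A(d-\sigma)=0$. Thus $I$ is admissible, and every $g\in\Gamma(d)$ satisfies
\[
I\cdot g=V\cdot Ag\le V\cdot A\sigma=n .
\]
So $\Gamma(d)$ lies in a simplex of volume $n^n\prod\sigma_k/n!$. By \eqref{eq:chamber}, $\Vol P(d)\le B_n(\bx)$. Note also that if $(1/d_k)_k$ is itself admissible, then $\sum g_k/d_k\le n$ on $\Gamma(d)$. In that case $\sigma=d$, by the inequality of arithmetic and geometric means.

In the other direction, $P(d)\supseteq P(\sigma)$. Proposition \ref{prop:rep} and the bound $n!\,e^n\ge n^n$ give
\[
\Vol P(d)\ge B_n(\bx)\,\cZ(I).
\]
Take any sequence of vectors $\bx$ with $n\to\infty$, and rescale each $I$ so that $I_n=1$. Then $k/n\le I_k\le1$. By Helly's selection theorem, along a subsequence $I_{\lceil ns\rceil}$ converges to a positive, concave, nondecreasing function $J(s)$. Proposition \ref{prop:low} and Lemma \ref{lem:iso} give $-\log\cZ(I)\le(C_*+o(1))n^{1/5}$ along this subsequence. Since the sequence was arbitrary, the bound is uniform in $\bx$.

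To see that $C_*$ is attained, take $I_k=\psi(k/n)$ and $d=\sigma$, with $\psi$ as in Lemma \ref{lem:iso}. By Propositions \ref{prop:rep} and \ref{prop:up},
\[
\log\frac{n^n\prod\sigma_k}{\Vol P(d)}=-\log\cZ(I)-O(\log n)\ge(C_*-o(1))\,n^{1/5}.
\]
The ratio $n^n\max_{\Gamma(d)}\prod g_k/\Vol P(d)$ is continuous in $d$ and invariant under scaling. So we may replace $d$ by a nearby positive rational vector and clear denominators. The resulting $\bx$ has positive integer entries.
\end{proof}

\subsection{Vectors with a limit shape}
Let $f$ and $\nu$ be as in Theorem \ref{thm:profile}, and put
\[
\Sigma(s)=\int_{1-s}^1f=\int\min(s,r)\,d\nu(r).
\]
This function is concave, and $\Sigma(s)\ge s\Sigma(1)>0$ for $s>0$.

\begin{lemma}\label{lem:var}
The functional $\Psi$ has a unique minimizer $J$, and $\int J\,d\nu=1$. The function
\[
\zeta(s)=\Sigma(s)-\int_0^1\frac{\min(s,r)}{J(r)}\,dr
\]
is nonnegative, is locally Lipschitz on $(0,1)$, and vanishes on the support of $\mu$.
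\end{lemma}

\begin{proof}
The functional $\Psi$ is finite at $J(s)=s$. Every competitor satisfies $sJ(1)\le J(s)\le J(1)$, and so $\Psi(J)\ge\Sigma(1)J(1)-\log J(1)$. Along a minimizing sequence, $J(1)$ therefore stays in a compact subset of $(0,\infty)$. A minimizer exists by Helly's theorem and Fatou's lemma, and it is unique by strict convexity.

Multiplying $J$ by a constant gives $\int J\,d\nu=1$. Adding $\eps\min(s,\cdot)$ and differentiating at $\eps=0^+$ gives $\zeta(s)\ge0$. We may also subtract $\eps\int\min(s,\cdot)\,d\mu(s)$ for $0<\eps<1$, and this gives $\int\zeta\,d\mu\le0$. Finally, $\zeta$ is a difference of concave functions, so it is locally Lipschitz. It therefore vanishes on the support of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
The hypothesis gives
\[
S_k=n^2\Sigma(k/n)+O(k)=(1+O(1/n))\,n^2\Sigma(k/n).
\]
A dilation by $1+O(1/n)$ changes the volume by a bounded factor. So we may assume that $d$ is the real vector with $(Ad)_k=n^2\Sigma(k/n)$.

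We use two choices of $I$ below. For both, monotonicity and the bound $J(s)\ge sJ(1)$ give
\begin{equation}\label{eq:riemann}
\log\big(n!\,e^n\sigma_1\cdots\sigma_n\big)=n\log n-n\int_0^1\log J+O(\log n).
\end{equation}

For the upper bound, take $I_k=J(k/n)$. The function $r\mapsto\sum_kV_k\min(k,nr)$ interpolates $0,I_1,\dots,I_n$ linearly, so it lies below $J$. Hence
\[
I\cdot d=V\cdot Ad=n\int\sum_kV_k\min(k,nr)\,d\nu(r)\le n\int J\,d\nu=n .
\]
The function $r\mapsto\min(s,r)/J(r)$ is nondecreasing on $(0,s]$ and nonincreasing on $[s,1]$. Comparing its Riemann sums with its integral gives
\[
(A(d-\sigma))_k=n^2\zeta(k/n)+O(k\sigma_k).
\]
If $1<k<n$ and $V_k>0$, then $k/n$ is within $1/n$ of the support of $\mu$. By Lemma \ref{lem:var}, the last expression is then $O(n)$, uniformly for $k/n$ in compact subsets of $(0,1)$. Propositions \ref{prop:rep} and \ref{prop:up}, with \eqref{eq:riemann}, give
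\[
\log\Vol P(d)\le n\log n-n\int_0^1\log J-\big(\kappa\cA(J)-o(1)\big)n^{1/5}.
\]

For the lower bound, take $I_k=J(\min(1,(k+1)/n))$, which is admissible. For $j<n$ and $j/n\le r\le(j+1)/n$, we have $\min(j,k)\sigma_j\le\min(k,nr)/J(r)$. Since $\zeta\ge0$,
\[
(A\sigma)_k\le n^2\Sigma(k/n)+\frac k{J(1)}\le\Big(1+\frac Cn\Big)(Ad)_k .
\]
Thus $\Vol P(d)\ge e^{-C}\Vol P(\sigma)$. Propositions \ref{prop:rep} and \ref{prop:low}, with \eqref{eq:riemann}, give the matching lower bound. Proposition \ref{prop:kappa} supplies the value of $\kappa$.
\end{proof}

\begin{example}
Fix $0<c<\pi/2$. Let $f(t)=\int_0^t\sec(cz)\,dz$, and let $x_1+\dots+x_i=\lfloor nf(i/n)\rfloor$. Then $J(s)=\cos(c(1-s))$ and $-J''/J=c^2$. Hence
\[
\Vol\X_n(\bx)=n^n\exp\Big(n\int_0^1\log\sec(ct)\,dt-\tau_*\Big(\frac{c^4n}{12}\Big)^{1/5}+o(n^{1/5})\Big).
\]
\end{example}

\section{Further Directions and Discussion}\label{sec:future}

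Theorem \ref{thm:det} is a determinant, not a single sum like \eqref{eq:HLV}, and we do not know a single sum that is valid for all $\bx$. Theorem \ref{thm:profile} shows that any such formula would have to produce the constant $\tau_*$ in the limit.

\subsection{On finer asymptotics}
Theorem \ref{thm:profile} leaves an error of $o(n^{1/5})$ in the logarithm. It does not identify the next term, even when $\cA(J)=0$.

\begin{problem}
For smooth $f$, determine $\Vol\X_n(\bx)$ up to a factor $1+o(1)$.
\end{problem}

\subsection{On lattice points}
The reduction \eqref{eq:chamber} to one chamber does not carry over directly to lattice points, many of which have repeated coordinates.

\begin{problem}
Find the analogues of Theorems \ref{thm:uniform} and \ref{thm:profile} for $|\X_n(\bx)\cap\Z^n|$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AT} A. Adali and S. Tanveer, \emph{Rigorous analytical approximation of tritronqu\'ee solution to Painlev\'e-I and the first singularity}, arXiv:1412.3782.

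\bibitem{AW} A. Amanbayeva and D. Wang, \emph{The convex hull of parking functions of length $n$}, Enumer. Comb. Appl. \textbf{2} (2022), Article S2R10.

\bibitem{BH} A. Barvinok and J. A. Hartigan, \emph{Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes}, Adv. in Appl. Math. \textbf{45} (2010), 252--289.

\bibitem{Bay} M. M. Bayer et al., \emph{Combinatorics of generalized parking-function polytopes}, arXiv:2403.07387.

\bibitem{Beh} R. E. Behrend, \emph{Ehrhart polynomials of partial permutohedra}, arXiv:2403.06975.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Voronoi regions of lattices, second moments of polytopes, and quantization}, IEEE Trans. Inform. Theory \textbf{28} (1982), 211--226.

\bibitem{CFFG} F. D. Cunden, P. Facchi, G. Florio, and G. Gramegna, \emph{Volume of the set of LOCC-convertible quantum states}, J. Phys. A \textbf{53} (2020), 175303.

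\bibitem{dlF} D. de la Fuente, \emph{Permutohedron's volume via Dyck paths}, arXiv:2503.23122.

\bibitem{Edm} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

\bibitem{HLV} M. Hanada, J. Lentfer, and A. R. Vindas-Mel\'endez, \emph{Generalized parking function polytopes}, arXiv:2212.06885.

\bibitem{HLTV} C. Hill, A. Luo, V. Trinh, and A. R. Vindas-Mel\'endez, \emph{Lattice slices, Ehrhart polynomials, and magic positivity of generalized parking-function polytopes}, arXiv:2607.15503.

\bibitem{JK} N. Joshi and A. V. Kitaev, \emph{On Boutroux's tritronqu\'ee solutions of the first Painlev\'e equation}, Stud. Appl. Math. \textbf{107} (2001), 253--291.

\bibitem{LT} F. Liu and W. Thawinrak, \emph{Parking function polytopes}, arXiv:2512.14199.

\bibitem{Pos} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), no.~6, 1026--1106.

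\bibitem{Pro} Yu. V. Prokhorov, \emph{Convergence of random processes and limit theorems in probability theory}, Theory Probab. Appl. \textbf{1} (1956), 157--214.

\bibitem{Qui} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{Sta} R. P. Stanley, \emph{Problem 12191}, Amer. Math. Monthly \textbf{127} (2020).

\bibitem{Sto} R. Stong, \emph{The polytope of parking functions}, solution to Problem 12191, Amer. Math. Monthly \textbf{129} (2022).

\bibitem{Vys} V. Vysotsky, \emph{The area of exponential random walk and partial sums of uniform order statistics}, arXiv:math/0612490.

\end{thebibliography}

\end{document}
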